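\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newcommand{\rn}{\mathbb{R}^{n}}

\title{A sharp Harnack inequality for reflected heat flow in moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}\label{intro}

In \cite{LY}, Li and Yau showed that a positive solution of the heat equation on a convex domain $\Omega\subset\rn$ with insulated boundary satisfies
\begin{equation*}
\frac{|\nabla u|^2}{u^2}-\frac{u_t}{u}\le\frac{n}{2t}.
\end{equation*}
The estimate does not involve the size, the eccentricity or the curvature of $\Omega$. It therefore gives two-sided Gaussian bounds for reflected Brownian motion with constants depending only on $n$. Ni \cite{N} later found the corresponding entropy formula, modelled on that of Perelman \cite{P}.

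Much less is known when the boundary moves. Let $(\Omega_t)_{t\in[0,T]}$ be bounded domains whose boundaries $M_t$ have outer normal $\nu$ and outward speed $V$. The density of normally reflected Brownian motion solves
\begin{equation}\label{eq:heat}
u_t=\Delta u\quad\text{in }\Omega_t,\qquad\qquad \nabla u\cdot\nu+Vu=0\quad\text{on }M_t.
\end{equation}
Burdzy, Chen and Sylvester \cite{BCS1} constructed this process for smooth motions, with estimates depending on the regularity of the boundary. They also showed in \cite{BCS2} that rough motions can produce unbounded densities and even atoms. This happens already for intervals, so convexity of each $\Omega_t$ gives no control. Dembo, Huang and Sidoravicius \cite{DHS} found the recurrence criterion $\int^\infty\ell(t)^{-n}dt=\infty$ for dilates $\ell(t)K$ of one fixed shape in dimensions $n\ge3$, under conditions on $\ell$ and $K$. On graphs, two-sided Gaussian bounds were obtained in \cite{DHZ} for walks whose vertex weights increase but remain uniformly comparable.

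The problem treated here is to find the counterpart of the Li--Yau theorem for (\ref{eq:heat}): a geometric condition on the motion under which a Harnack inequality and Gaussian bounds hold with purely dimensional constants. The condition we find is convexity of the \emph{track}
\begin{equation*}
\mathcal{T}=\{(x,t):\ x\in\bar\Omega_t,\ 0\le t\le T\}\subset\mathbb{R}^{n+1}.
\end{equation*}
It says that each $\Omega_t$ is convex and that its support function is concave in $t$. The domains may grow in some directions, shrink in others and become arbitrarily eccentric.

Our main result is that on a convex track every positive solution of (\ref{eq:heat}) satisfies
\begin{equation}\label{eq:main}
\frac{|\nabla u|^2}{u^2}-2\,\frac{u_t}{u}\le\frac{2n}{t},
\end{equation}
and consequently
\begin{equation}\label{eq:harnack}
u(x,s)\le u(y,t)\left(\frac ts\right)^{n}\exp\left(\frac{|x-y|^2}{2(t-s)}\right)
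\end{equation}
for $0<s<t\le T$, $x\in\bar\Omega_s$ and $y\in\bar\Omega_t$.

The constant $2n$ is optimal, although on a fixed convex domain it can be replaced by $n$. The original form of the Li--Yau inequality, with coefficient $1$ in front of $u_t/u$, is false on convex tracks whatever constant is put on the right. There is also a converse. The maximum of the left hand side of (\ref{eq:main}) is non-increasing for all solutions if and only if the track is convex.

We draw three consequences. First, if $0\in\bar\Omega_0\cap\bar\Omega_T$ and
\begin{equation*}
v(t)=|\Omega_t\cap B_{\sqrt t}(0)|,
\end{equation*}
then the fundamental solution with pole at the origin obeys
\begin{equation*}
\frac{c(n)}{v(t)}\,e^{-2|x|^2/t}\le u(x,t)\le\frac{C(n)}{v(t)}\,e^{-|x|^2/128t}
\end{equation*}
for $t\le T/10$. Second, reflected Brownian motion in a growing domain with convex track is recurrent exactly when
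\begin{equation*}
\int_1^\infty\frac{dt}{v(t)}=\infty .
\end{equation*}
Unlike the criterion in \cite{DHS}, this requires no limiting shape and no bound on the eccentricity. Third, for a convex domain $K$ and any real Robin parameter, the modulus of the first Robin eigenvalue of the parallel domain $K+B_r$ is non-increasing in $r$.

The proofs use the quantity $2\Delta f-|\nabla f|^2$, where $f=-\log u$. Its interior evolution is well known, see \cite{LY}, \cite{P}, \cite{N} and \cite{CH}. Its normal derivative on a moving boundary was computed by Ecker \cite{E}, who showed that it is given by Hamilton's Harnack expression \cite{Ha} for the boundary speed. The interpretation of such expressions through the space-time track goes back to Chow and Chu \cite{CC}. To our knowledge, the estimate (\ref{eq:main}) for moving domains, its sharpness, the converse and the three consequences are new.

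Two things are not settled here. We show only that the least admissible coefficient of $u_t/u$ lies between $4/3$ and $2$. We also prove no recurrence criterion for tracks which are not convex.

Section 2 contains the boundary identity and a family of entropy formulas. In Section 3, we prove (\ref{eq:main}), (\ref{eq:harnack}) and the converse. The three consequences are derived in Section 4. Appendix A gives the examples which establish sharpness, and Appendix B the interior calculation.

\bigskip

\section{Entropy formulas for moving domains}\label{entropy}

Throughout, $\bar\Omega_t=\phi_t(\bar\Omega)$ for a bounded connected open set $\Omega\subset\rn$ with smooth boundary and a smooth family of embeddings $\phi_t$, $t\in[0,T]$. We write $\psi_\nu=\nabla\psi\cdot\nu$. The second fundamental form $A$ of $M_t$ is nonnegative for convex domains, $\nabla^M$ is the tangential gradient, and $\partial_t^\perp$ is the time derivative along normal trajectories. For $X$ tangent to $M_t$ we set
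\begin{equation*}
Z(X)=A(X,X)-2\,\nabla^MV\cdot X-\partial_t^\perp V .
\end{equation*}

\begin{pro}\label{pro:track}
If $\gamma(t)\in M_t$ is a smooth curve with velocity $\dot\gamma=X+V\nu$, then
\begin{equation}\label{eq:acc}
\ddot\gamma\cdot\nu=-Z(X).
\end{equation}
The track $\mathcal T$ is convex if and only if $Z(X)\ge0$ for all $t$ and all $X$ tangent to $M_t$.
\end{pro}

\noindent{\bf Proof.} Along $\gamma$ we have $\dot\nu=A(X,\cdot)-\nabla^MV$. Differentiating $\dot\gamma\cdot\nu=V$ gives
\begin{equation*}
\ddot\gamma\cdot\nu+A(X,X)-\nabla^MV\cdot X=\partial_t^\perp V+\nabla^MV\cdot X,
\end{equation*}
which is (\ref{eq:acc}).

After a rotation of $\rn$, the track is given near any point of its lateral boundary by $x_n\le g(x',t)$, with $(x',t)$ ranging over a convex set. Apply (\ref{eq:acc}) to the boundary curves on which $x'$ has a constant velocity $\xi$. This yields
\begin{equation*}
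Z(X)=-\nu_n\,D^2g\big((\xi,1),(\xi,1)\big),
\end{equation*}
and $X$ runs through the tangent space as $\xi$ runs through $\mathbb R^{n-1}$. Multiples of the vectors $(\xi,1)$ are dense in $\rn$. Hence $Z\ge0$ is equivalent to the concavity of all these functions $g$, that is to the local convexity of $\mathcal T$. A closed, connected and locally convex subset of Euclidean space is convex by the theorem of Tietze and Nakajima. \qed

\bigskip

We use the following standard facts about (\ref{eq:heat}). They follow from \cite[Ch.\,IV]{LSU} and the strong maximum principle after pulling back by $\phi_t$. Smooth positive data at time $t_0$ which satisfy the boundary condition launch a unique positive solution. It is smooth up to $M_t$ for $t>t_0$, and $u$, $\nabla u$, $\nabla^2u$ and $u_t$ are continuous up to $t=t_0$. We call such a solution \emph{regular on} $[t_0,T]$. No higher compatibility is imposed at $t_0$.

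For a positive solution put $f=-\log u$. Then
\begin{equation}\label{eq:f}
f_t=\Delta f-|\nabla f|^2\quad\text{in }\Omega_t,\qquad\qquad f_\nu=V\quad\text{on }M_t,
\end{equation}
and the left hand side of (\ref{eq:main}) equals
\begin{equation*}
w=2f_t+|\nabla f|^2=2\Delta f-|\nabla f|^2=-\frac{4\Delta\sqrt u}{\sqrt u}.
\end{equation*}
We also introduce the operator
\begin{equation*}
L=\frac{\partial}{\partial t}-\Delta+2\,\nabla f\cdot\nabla .
\end{equation*}
The second identity below is Proposition 3.4 of \cite{E}, with time reversed and the scale parameter removed. We include a short derivation.

\begin{pro}\label{pro:w}
Every smooth positive solution of (\ref{eq:heat}) satisfies
\begin{equation*}
Lw=-2|\nabla^2f|^2\quad\text{in }\Omega_t,\qquad\qquad w_\nu=-2Z(\nabla^Mf)\quad\text{on }M_t.
\end{equation*}
\end{pro}

\noindent{\bf Proof.} The first identity is checked in Appendix B. Since $f_\nu=V$, the vector field $(\nabla f,1)$ is tangent to the lateral boundary of $\mathcal T$. Its integral curves there satisfy $\dot\gamma=\nabla f$, and so
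\begin{equation*}
\ddot\gamma=\nabla f_t+\nabla^2f(\nabla f,\cdot)=\tfrac12\nabla w .
\end{equation*}
Now apply (\ref{eq:acc}). \qed

\bigskip

For any function $\psi$ of class $C^2$, the boundary condition in (\ref{eq:heat}) gives
\begin{equation}\label{eq:transport1}
\frac{d}{dt}\int_{\Omega_t}\psi u\,dx=\int_{\Omega_t}(\psi_tu-\nabla\psi\cdot\nabla u)\,dx.
\end{equation}
Integrating by parts and using $\nabla u=-u\nabla f$, we can write this as
\begin{equation}\label{eq:transport2}
\frac{d}{dt}\int_{\Omega_t}\psi u\,dx=\int_{\Omega_t}(L\psi)\,u\,dx+\int_{M_t}\psi_\nu\,u\,dS .
\end{equation}

\begin{pro}\label{pro:entropy}
Let $\Phi\in C^2(\mathbb R)$, let $y=y(t)$ be smooth, and evaluate $\Phi$ and its derivatives at $w-y$. Then
\begin{align*}
\frac{d}{dt}\int_{\Omega_t}\Phi\,u\,dx=&-\int_{\Omega_t}\Big(\Phi'\,\big(2|\nabla^2f|^2+y'\big)+\Phi''\,|\nabla w|^2\Big)u\,dx\\
&\qquad-2\int_{M_t}\Phi'\,Z(\nabla^Mf)\,u\,dS .
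\end{align*}
\end{pro}

\noindent{\bf Proof.} We have $L\big(\Phi(w-y)\big)=\Phi'\,(Lw-y')-\Phi''|\nabla w|^2$. Insert this into (\ref{eq:transport2}) and use Proposition \ref{pro:w}. \qed

\bigskip

For $\Phi(s)=s$ and $y=0$ the integral is a Robin energy. Indeed, with $\varphi=\sqrt u$,
\begin{equation*}
\int_{\Omega_t}wu\,dx=4\int_{\Omega_t}|\nabla\varphi|^2\,dx+2\int_{M_t}V\varphi^2\,dS .
\end{equation*}
Let $\lambda(t)$ be the infimum of the right hand side over all $\varphi$ with $\int_{\Omega_t}\varphi^2dx=1$. Then every positive solution satisfies
\begin{equation}\label{eq:lambda}
\lambda(t)\le\max_{\bar\Omega_t}w .
\end{equation}
The minimizer $\varphi$ is smooth and positive, and it solves $-4\Delta\varphi=\lambda(t)\varphi$ with $2\varphi_\nu+V\varphi=0$. Thus $\varphi^2$ is an admissible initial value at time $t$, for which $w\equiv\lambda(t)$.

\bigskip

\section{A Li--Yau type inequality on convex tracks and its converse}\label{main}

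We write $m(t)=\max_{\bar\Omega_t}w$ and $s_+=\max(s,0)$.

\begin{pro}\label{pro:comparison}
Suppose that $\mathcal T$ is convex and that $u$ is regular on $[t_0,T]$. Let $y$ solve
\begin{equation*}
y'=-\frac{y_+^2}{2n},\qquad y(t_0)=m(t_0).
\end{equation*}
Then $m(t)\le y(t)$ on $[t_0,T]$. In particular, $m$ is non-increasing.
\end{pro}

\noindent{\bf Proof.} Since $2\Delta f\ge w$, we have
\begin{equation*}
2|\nabla^2f|^2\ge\frac2n(\Delta f)^2\ge\frac{w_+^2}{2n}.
\end{equation*}
Therefore $2|\nabla^2f|^2+y'\ge0$ wherever $w>y$. Apply Proposition \ref{pro:entropy} with $\Phi(s)=s_+^3$. The boundary term is nonpositive by Proposition \ref{pro:track}, so
\begin{equation*}
\int_{\Omega_t}(w-y)_+^3\,u\,dx
\end{equation*}
is non-increasing on $(t_0,T]$. It is continuous at $t_0$ and vanishes there. Hence it vanishes identically. \qed

\begin{theo}\label{theo:main}
Suppose that $\mathcal T$ is convex. Then every positive solution of (\ref{eq:heat}) which is smooth up to the boundary for $0<t\le T$ satisfies (\ref{eq:main}) and (\ref{eq:harnack}). In no dimension can the constant $2n$ in (\ref{eq:main}) be lowered.
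\end{theo}

\noindent{\bf Proof.} The solution is regular on $[t_0,T]$ for each $t_0>0$. The function $y$ of Proposition \ref{pro:comparison} is at most $2n/(t-t_0)$, whatever its initial value. Letting $t_0\to0$ proves (\ref{eq:main}).

The straight segment $(\gamma(\sigma),\sigma)$ from $(x,s)$ to $(y,t)$ lies in $\mathcal T$. Along it, (\ref{eq:main}) gives
\begin{equation*}
\frac{d}{d\sigma}f(\gamma(\sigma),\sigma)\le\frac n\sigma-\frac12|\nabla f|^2+\nabla f\cdot\dot\gamma\le\frac n\sigma+\frac{|x-y|^2}{2(t-s)^2}.
\end{equation*}
Integration yields (\ref{eq:harnack}). Sharpness is shown in Appendix A\,(1). \qed

\begin{rem}{\rm
(1) For a solution of unit mass, integrating (\ref{eq:harnack}) in $y$ gives
\begin{equation*}
u(x,s)\le\left(\frac ts\right)^n\left(\int_{\Omega_t}e^{-\frac{|x-y|^2}{2(t-s)}}\,dy\right)^{-1}
\end{equation*}
for $0<s<t\le T$. This bound involves no derivative of the boundary. So the concentration of heat found in \cite{BCS2} cannot develop at times in $(0,T)$ along a sequence of convex tracks converging to a convex body with interior points.

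(2) The proof of (\ref{eq:main}) also applies to moving domains with $Z\ge0$ in a Riemannian manifold of nonnegative Ricci curvature. In (\ref{eq:acc}) one uses the covariant acceleration, and $Lw$ acquires the favourable term $-2\,{\rm Ric}(\nabla f,\nabla f)$.}
\end{rem}

We next show that the monotonicity of $m$ characterizes convex tracks.

\begin{theo}\label{theo:converse}
The track $\mathcal T$ is convex if and only if $m$ is non-increasing for every $t_0<T$ and every solution which is regular on $[t_0,T]$.
\end{theo}

\noindent{\bf Proof.} One direction is Proposition \ref{pro:comparison}. Suppose that $\mathcal T$ is not convex. By Proposition \ref{pro:track} and continuity there are $t_0<T$, $x_0\in M_{t_0}$ and a tangent vector $X$ at $x_0$ with $Z(X)<0$. We translate so that $t_0=0$ and $x_0=0$.

We first construct admissible initial data $u=\varphi^2$ and constants $K$, $C_0$ with
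\begin{equation}\label{eq:data}
\nabla^Mf(0)=X,\qquad\qquad 0\le K-w\le C_0|x|^2\quad\text{on }\bar\Omega_0 .
\end{equation}
Choose a smooth $\varphi_0>0$ which satisfies $2\nabla\varphi_0\cdot\nu+V\varphi_0=0$ and $-2\nabla^M\log\varphi_0(0)=X$. Let $d$ be a smooth function on $\bar\Omega_0$ which equals the distance to $M_0$ near $M_0$, and let $\pi$ be the nearest point projection to $M_0$. Extend $|\pi(x)|^2+d^2$ from a neighbourhood of $M_0$ to a smooth function $g$ which is positive except at the origin. Then $g_\nu=0$ and $g=|x|^2+O(|x|^3)$. It follows that
\begin{equation*}
\Delta(\varphi_0g^2)=4(n+2)\varphi_0(0)|x|^2+O(|x|^3).
\end{equation*}
We can therefore fix $K>0$ and $c_0>0$ such that
\begin{equation*}
(4\Delta+K)(\varphi_0g^2)\ge c_0|x|^2\quad\text{on }\bar\Omega_0 .
\end{equation*}

Next let $\varphi_1=\varphi_0\exp\big(d^2(a+b\cdot x)\big)$ with $a\in\mathbb R$ and $b\in\rn$. This function agrees with $\varphi_0$ to first order on $M_0$. At the origin, $\Delta\varphi_1/\varphi_1$ equals $2a$ plus a term independent of $a$ and $b$. Its gradient there equals $2b+4(b\cdot\nu)\nu$ plus a term independent of $b$. Choosing first $a$ and then $b$, we arrange that
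\begin{equation*}
(4\Delta+K)\varphi_1=O(|x|^2).
\end{equation*}
For large $N$, the function $\varphi=\varphi_1+N\varphi_0g^2$ satisfies the boundary condition and $0\le(4\Delta+K)\varphi\le C|x|^2$. Since $w=-4\Delta\varphi/\varphi$, this is (\ref{eq:data}). In particular $m(0)=K$.

Let $u$ be the regular solution with these data, and put $\psi=K-w$. Then $\psi$ is continuous up to $t=0$, and $L\psi=2|\nabla^2f|^2$ is bounded for $t>0$. By Proposition \ref{pro:w} and the continuity of $\nabla f$, there is $c>0$ such that
\begin{equation*}
\psi_\nu=2Z(\nabla^Mf)\le-3c
\end{equation*}
at all boundary points near $(0,0)$ with $t>0$. To build a barrier we use
\begin{equation*}
h(s,t)=s-\int_{\mathbb R}|s+z|\,\frac{e^{-z^2/4t}}{\sqrt{4\pi t}}\,dz,\qquad s\ge0 .
\end{equation*}
It satisfies $h_t=h_{ss}$ and $0\le h_s\le1$, as well as $h(s,0)=0$, $h_s(0,t)=1$ and $h(0,t)=-2\sqrt{t/\pi}$. With $d(x,t)$ now denoting the distance to $M_t$, set
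\begin{equation*}
\bar\psi=(C_0+2)|x|^2+C_1t+c\,h(d(x,t),t)
\end{equation*}
on the part of $\mathcal T$ where $|x|\le r$ and $0\le t\le t_1$.

For small $r$ and $t_1$ the function $d$ is smooth there, and $\bar\psi_\nu\ge-2c>\psi_\nu$ on $M_t$ for $t>0$. Since $L\big(h(d,t)\big)=h_s\,Ld$ is bounded, a large $C_1$ gives $L\bar\psi>L\psi$. At $t=0$ we have $\psi\le\bar\psi$ by (\ref{eq:data}). After decreasing $t_1$ we also have $\psi\le(C_0+1)r^2\le\bar\psi$ where $|x|=r$. Thus $\psi-\bar\psi$ cannot attain a positive maximum, and $\psi\le\bar\psi$.

Now pick $x_t\in M_t$ with $|x_t|\le Ct$. For small $t>0$,
\begin{equation*}
K-w(x_t,t)\le C't-2c\sqrt{t/\pi}<0 .
\end{equation*}
Hence $m(t)>m(0)$. \qed

\bigskip

\section{Gaussian bounds, recurrence and Robin eigenvalues}\label{consequences}

A \emph{fundamental solution} with pole $x_0\in\bar\Omega_0$ is a positive solution of (\ref{eq:heat}), smooth for $t>0$, for which $u(\cdot,t)\,dx$ converges weakly to the unit mass at $x_0$ as $t\to0$. By \cite{BCS1}, normally reflected Brownian motion in a smoothly moving domain is a Markov process whose transition densities are fundamental solutions. We normalise it to have generator $\Delta$.

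Suppose that $\mathcal T$ is convex and that $0\in\bar\Omega_0\cap\bar\Omega_T$. Then every $\bar\Omega_t$ is convex and contains the origin. Taking convex combinations with $(0,0)$ and $(0,T)$ shows that for $0\le s<t\le T$
\begin{equation}\label{eq:inclusions}
\frac st\,\bar\Omega_t\subset\bar\Omega_s,\qquad\qquad\frac{T-t}{T-s}\,\bar\Omega_s\subset\bar\Omega_t .
\end{equation}
The same holds with any smaller nonnegative factors.

\begin{theo}\label{theo:gauss}
Suppose that $\mathcal T$ is convex and that $0\in\bar\Omega_0\cap\bar\Omega_T$. Let $u$ be a fundamental solution with pole at the origin and let $v(t)=|\Omega_t\cap B_{\sqrt t}(0)|$. Then
\begin{equation*}
\frac{c(n)}{v(t)}\,e^{-2|x|^2/t}\le u(x,t)\le\frac{C(n)}{v(t)}\,e^{-|x|^2/128t}
\end{equation*}
for all $0<t\le T/10$ and $x\in\bar\Omega_t$.
\end{theo}

\noindent{\bf Proof.} For $\sigma>0$ the function $\psi=(t+\sigma)^{-n/2}e^{|x|^2/4(t+\sigma)}$ solves $\psi_t+\Delta\psi=0$. It has $\psi_\nu\ge0$ because $x\cdot\nu\ge0$. By (\ref{eq:transport1}),
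\begin{equation*}
\frac{d}{dt}\int_{\Omega_t}\psi u\,dx=-\int_{M_t}\psi_\nu\,u\,dS\le0 .
\end{equation*}
We integrate from $0$ to $t$ and then choose $\sigma=t$. This gives
\begin{equation}\label{eq:moment}
\int_{\Omega_t}e^{|y|^2/8t}\,u(y,t)\,dy\le2^{n/2}
\end{equation}
for all $t\in(0,T]$.

For the lower bound let $R=\sqrt{8nt}$. By (\ref{eq:moment}), the mass of $u(\cdot,t/2)$ outside $B_R(0)$ is at most $2^{n/2}e^{-2n}\le1/2$. For $y\in\Omega_{t/2}\cap B_R(0)$, inequality (\ref{eq:harnack}) yields
\begin{equation*}
u(y,t/2)\le2^ne^{|x-y|^2/t}\,u(x,t)\le2^ne^{16n}e^{2|x|^2/t}\,u(x,t).
\end{equation*}
By (\ref{eq:inclusions}), dilation by $(8n)^{-1/2}$ maps $\Omega_{t/2}\cap B_R(0)$ into $\bar\Omega_t\cap B_{\sqrt t}(0)$. The former set therefore has volume at most $(8n)^{n/2}v(t)$. Integrating over it proves the lower bound.

For the upper bound consider the points
\begin{equation*}
y=\frac78\,x+\frac1{72}\,z,\qquad z\in\Omega_t\cap B_{\sqrt t}(0).
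\end{equation*}
They fill a set of volume $72^{-n}v(t)$. They lie in $\frac89\bar\Omega_t$, which is contained in $\bar\Omega_{2t}$ by (\ref{eq:inclusions}) since $t\le T/10$. They also satisfy
\begin{equation*}
|x-y|^2\le\frac{|x|^2}{32}+2t,\qquad\qquad|y|^2\ge\frac{49|x|^2}{128}-t .
\end{equation*}
Hence (\ref{eq:harnack}) gives
\begin{equation*}
e^{|y|^2/16t}\,u(y,2t)\ge2^{-n}\exp\left(\frac{|y|^2}{16t}-\frac{|x-y|^2}{2t}\right)u(x,t)\ge2^{-n}e^{-2}e^{|x|^2/128t}\,u(x,t).
\end{equation*}
Integrate over these $y$ and apply (\ref{eq:moment}) at time $2t$. \qed

\begin{cor}\label{cor:recurrence}
Let $(\Omega_t)_{t\ge0}$ have a convex track, with $0\in\bar\Omega_t$ for all $t$. Let $D$ be a nonempty open subset of some $\Omega_{t_0}$. Then the total time which reflected Brownian motion spends in $D$, from any starting point and time, is almost surely infinite if
\begin{equation*}
\int_1^\infty\frac{dt}{|\Omega_t\cap B_{\sqrt t}(0)|}=\infty,
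\end{equation*}
and has finite expectation otherwise.
\end{cor}

\noindent{\bf Proof.} Letting $T\to\infty$ in (\ref{eq:inclusions}) shows that the domains increase. So Theorem \ref{theo:gauss} applies, at all later times, to the process $X_t$ started at any $y\in\bar\Omega_s$ at time $s$. At time $s+\sigma$ the relevant volume is
\begin{equation*}
v_{y,s}(\sigma)=|\Omega_{s+\sigma}\cap B_{\sqrt\sigma}(y)| .
\end{equation*}
If $\sigma\ge4|y|^2$, then $v_{y,s}(\sigma)\ge|\Omega_\sigma\cap B_{\sqrt\sigma/2}(0)|\ge2^{-n}v(\sigma)$. If also $\sigma\ge s$, then $\bar\Omega_{s+\sigma}\subset2\bar\Omega_\sigma$ by (\ref{eq:inclusions}), and so $v_{y,s}(\sigma)\le2^nv(\sigma)$.

Put
\begin{equation*}
N_R=\int_s^{s+R}\chi_D(X_t)\,dt,\qquad\qquad G(R)=|D|\int_1^R\frac{d\sigma}{v(\sigma)} .
\end{equation*}
The Gaussian bounds imply, for $R\ge1$,
\begin{equation*}
c(n)\,G(R)-C_1\le\mathbb E_{y,s}N_R\le C(n)\,G(R)+C_2 .
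\end{equation*}
Here $C_1$ is independent of $R$, and $C_2=1+4|y|^2$. This settles the case of a convergent integral.

Suppose that $G(R)\to\infty$. Since $D$ is bounded, the Markov property gives
\begin{equation*}
\mathbb E_{y,s}N_R^2\le2\,\big(C(n)\,G(R)+C(D)\big)\,\mathbb E_{y,s}N_R .
\end{equation*}
By the Paley--Zygmund inequality, the event $N_R\ge\frac12\mathbb E_{y,s}N_R$ has probability at least $c'(n)>0$ for all large $R$. Hence $\mathbb P_{y,s}(N_\infty=\infty)\ge c'(n)$ for every $(y,s)$. By the Markov property, the conditional probability of this event given the path up to any time is also at least $c'(n)$. L\'evy's zero-one law now shows that the event has probability one. \qed

\bigskip

Finally, for a smooth bounded domain $K$ and $a\in\mathbb R$ let
\begin{equation*}
\lambda_1(K,a)=\inf\left\{\int_K|\nabla\varphi|^2\,dx+a\int_{\partial K}\varphi^2\,dS\ :\ \int_K\varphi^2\,dx=1\right\}
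\end{equation*}
be the first Robin eigenvalue. It has the sign of $a$, and
\begin{equation}\label{eq:smalla}
\lambda_1(K,a)=a\,\frac{|\partial K|}{|K|}+O(a^2)
\end{equation}
as $a\to0$. It is not monotone under inclusion of domains in general; see \cite{GS} for some cases in which it is.

\begin{cor}\label{cor:robin}
On a convex track, $\lambda(t)$ is non-increasing. In particular, if $K$ is smooth, bounded and convex and $K_r=K+B_r(0)$, then $|\lambda_1(K_r,a)|$ is non-increasing in $r$ for every $a\in\mathbb R$. For $a>0$ we have moreover
\begin{equation}\label{eq:robin}
\frac{a}{\lambda_1(K_r,a)}\ge\frac{a}{\lambda_1(K,a)}+\frac rn .
\end{equation}
\end{cor}

\noindent{\bf Proof.} Start a solution at time $t_0$ from the square of the minimizer for $\lambda(t_0)$, so that $m(t_0)=\lambda(t_0)$. By (\ref{eq:lambda}) and Proposition \ref{pro:comparison},
\begin{equation*}
\lambda(t)\le m(t)\le y(t)\le\lambda(t_0).
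\end{equation*}

Now take $\Omega_t=K_{r_0+2at}$ on an interval where $r_0+2at\ge0$. Then $V=2a$ and $Z(X)=A(X,X)\ge0$, and $\lambda(t)=4\lambda_1(\Omega_t,a)$. This proves the monotonicity for both signs of $a$. For $a>0$ take $r_0=t_0=0$. Then $1/y(t)=1/\lambda(0)+t/2n$, and the choice $t=r/2a$ gives (\ref{eq:robin}). \qed

\begin{rem}{\rm
By (\ref{eq:smalla}), the limit of (\ref{eq:robin}) as $a\to0$ is the inequality
\begin{equation*}
\frac{|K_r|}{|\partial K_r|}\ge\frac{|K|}{|\partial K|}+\frac rn
\end{equation*}
of Giannopoulos, Hartzoulaki and Paouris \cite{GHP}. Balls give equality here, so the constant $1/n$ in (\ref{eq:robin}) cannot be raised.}
\end{rem}

\bigskip

\section*{Appendix A. Some examples}

\noindent(1) Let $\Omega_t$ be the ball of radius $R=\delta\ell(t)$ about the origin, where $\ell$ is smooth and positive. Then $V=\delta\ell'$. By scaling and (\ref{eq:smalla}),
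\begin{equation*}
\lambda(t)=\frac4{R^2}\,\lambda_1\left(B_1,\frac{RV}2\right)\longrightarrow2n\,\frac{\ell'(t)}{\ell(t)}
\end{equation*}
as $\delta\to0$. By (\ref{eq:lambda}), $\lambda(t)$ is a lower bound for $\max w$ for every positive solution.

For $\ell(t)=t+\epsilon$ the track is a truncated convex cone and the limit equals $2n/(t+\epsilon)$. So the constant in (\ref{eq:main}) is optimal. For general increasing $\ell$ the quotient $\ell'/\ell$ can be arbitrarily large at a given time. Thus no bound of the form $w\le C(n)/t$ holds for all growing balls.

\medskip

\noindent(2) Suppose that
\begin{equation}\label{eq:alpha}
\frac{|\nabla u|^2}{u^2}-\alpha\,\frac{u_t}{u}\le\frac Ct
\end{equation}
holds for all positive solutions on all convex tracks in dimension $n=1$. We claim that $\alpha\ge4/3$.

Let $\Omega_t=(-2t,\,b-2t)$, whose track is a parallelogram. The boundary condition reads $u_x=2u$ at both ends. With $z=x+2t$ and $k=\pi/b$, put
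\begin{equation*}
q(z)=e^{-z}\left(\cos kz+\frac{\sin kz}{k}\right),\qquad u=e^{2z}\left(2e^{-b}+e^{-(1+k^2)t}\,q(z)\right).
\end{equation*}
We have $q''+2q'=-(1+k^2)q$ and $q'=-(k+k^{-1})e^{-z}\sin kz$. Hence $u$ solves (\ref{eq:heat}). It is positive for $t\ge0$ because $q\ge q(b)=-e^{-b}$ on $[0,b]$.

As $b\to\infty$, these solutions converge smoothly on compact sets to $(1+z)e^{z-t}$. At $z=0$ this function has $u_x/u=2$ and $u_t/u=u_{xx}/u=3$. So (\ref{eq:alpha}) forces $4-3\alpha\le C/t$ for all $t>0$, which proves the claim.

\medskip

\noindent(3) Let $\Omega_t$ be the ellipsoid with semi-axes $(1+t)^{a_i}$, where $0\le a_i\le1/2$. Its support function $\big(\sum_i(1+t)^{2a_i}\xi_i^2\big)^{1/2}$ is concave in $t$, so the track is convex. For $t\ge1$ the volume $v(t)$ is comparable to $t^{a_1+\dots+a_n}$. By Corollary \ref{cor:recurrence}, reflected Brownian motion is recurrent exactly when $a_1+\dots+a_n\le1$. Unless all $a_i$ agree, the eccentricity of $\Omega_t$ is unbounded.

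\bigskip

\section*{Appendix B. The interior equation for $w$}

Differentiating the equation in (\ref{eq:f}) with respect to $t$ and $x_i$ gives
\begin{equation*}
Lf_t=0,\qquad\qquad L(\nabla_if)=0 .
\end{equation*}
For any function $\psi$ we have $L(\psi^2)=2\psi L\psi-2|\nabla\psi|^2$. Taking $\psi=\nabla_if$ and summing over $i$, we obtain
\begin{equation*}
L|\nabla f|^2=-2|\nabla^2f|^2 .
\end{equation*}
Since $w=2f_t+|\nabla f|^2$, it follows that $Lw=-2|\nabla^2f|^2$. \qed

\end{document}
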